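# Weak, Laplace and strong solutions of diffusion equations with space-dependent memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian proved that weak and Laplace-transform solutions coincide for three families of time-fractional diffusion equations. For a variable order α(x) he assumed sup α < 2 inf α. We prove the equivalence for nonnegative nonincreasing memory kernels with arbitrary measurable dependence on x, with uniqueness on finite time intervals. With Kian's own definitions it holds for all orders with values in [α₀,1], α₀>0, and can fail if inf α=0. We also study when these solutions attain their L² initial data and have maximal regularity. The threshold is a mean oscillation of α of size 1/log(1/ℓ) on cubes of side ℓ: such a bound is necessary, and it is sufficient when its constant is small.

## 1. Setting and known results

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $H=L^2(\Omega)$, with norm $\|\cdot\|$. Let $a$ be a bounded measurable, real symmetric, uniformly elliptic matrix, and let $0\le q\in L^1_{\rm loc}(\Omega)$. Put
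$$V=H^1_0(\Omega)\cap L^2(q\,dx),\qquad \|v\|_V^2=\int_\Omega a\nabla v\cdot\nabla\bar v+q|v|^2,$$
and $A=-\operatorname{div}(a\nabla)+q:V\to V'$. The space $C_c^\infty(\Omega)$ is dense in $V$. We have $V=H_0^1$ if $q$ is bounded, or if $d\ge3$ and $q\in L^{d/2}$.

We study
$$\partial_t\big(\kappa*(u-u_0)\big)+Au=F,\tag{1}$$
where $*$ is convolution in time on $[0,t]$. A kernel $\kappa_x=b(x)\delta_0+k(t,x)\,dt$ is **admissible** if $b,k\ge0$ are measurable, $k$ is nonincreasing in $t$, and $\operatorname{ess\,sup}_x\kappa_x([0,1])<\infty$. Its symbol is $\phi(p)=\phi(p,x)=p\,\hat\kappa_x(p)$, where the hat denotes the Laplace transform. The transformed equation is
$$\hat u(p)\in V,\qquad (A+\phi(p))\hat u(p)=\hat F(p)+\hat\kappa(p)u_0.\tag{2}$$
The density $\rho$ of [K], with $0<c_0\le\rho\le c_1$, is absorbed into the kernel.

Let $\mathcal J$ consist of the $F$ with $(1+t)^{-J}F\in L^1(\mathbb R_+;H)$ for some $J$. Kian [K] compares two definitions of solution.

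* **(K1)** $e^{-\sigma t}u\in L^1(\mathbb R_+;H)$ for some $\sigma$; (1) holds in distributions; $\kappa*(u-u_0)$ lies in $W^{1,1}_{\rm loc}([0,\infty);\mathcal D'(\Omega))$ and vanishes at $0$; and $\hat u(p)\in V$ for large $\Re p$.
* **(K2)** $e^{-\sigma t}u\in L^1(\mathbb R_+;H)$ for all $\sigma>0$, and (2) holds for large $\Re p$.

In (K1), $Au$ is defined by transposition if $A$ maps $C_c^\infty$ into $H$. Otherwise we require $u\in L^1_{\rm loc}([0,\infty);V)$ to give it a meaning.

**Known results.** Building on [KSY], Theorems 1.1–1.3 of [K] show that for $u_0\in H$ and $F\in\mathcal J$ both definitions have the same unique solution, given by a Duhamel formula. They cover distributed-order symbols $\rho(x)\int_0^1p^s\mu(s)ds$, multi-term symbols $\sum\rho_j(x)p^{\alpha_j}$, and the variable-order symbols
$$\phi(p,x)=\rho(x)p^{\alpha(x)},\qquad 0<\alpha_0\le\alpha(x)\le\alpha_M<1,\tag{3}$$
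the last under the condition $\alpha_M<2\alpha_0$.

Kian and Soccorsi [KS] treat distributional sources for the same three families. Van Bockstal [VB] treats variable order with time-dependent coefficients and $u_0\in H_0^1$. Zacher [Z] treats general kernels independent of $x$. Space-dependent kernels also arise from semi-Markov processes [ORT].

Recently Li, Sun and Zheng [LSZ] considered (3) without the ratio condition, for $A=-\Delta+q$, $d\le3$ and time-independent sources. They obtain solutions in $C((0,T];H)$, positivity, and long-time decay. For large $|p|$ they use the bounds $C|p|^{-\alpha_0}$ for $(A+p^\alpha)^{-1}$ and $C|p|^{\alpha_M-\alpha_0}$ for $A(A+p^\alpha)^{-1}$.

For constant order, attainment of $L^2$ data and maximal regularity are classical [SY]. I know of no earlier characterization of these properties for variable order.

## 2. Results

Put
$$X_T=L^2(\Omega;L^1(0,T)),\qquad X^\sigma=L^2(\Omega;L^1(\mathbb R_+,e^{-\sigma t}dt)).$$
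By Minkowski's inequality, $L^1(0,T;H)\subset X_T$ and $\mathcal J\subset X^\sigma$ for all $\sigma>0$.

A **weak solution on $(0,T)$** is a function $u\in X_T$ with $1*u\in L^2(0,T;V)$ and
$$\kappa*(u-u_0)+A(1*u)=1*F\quad\text{in }\mathcal D'((0,T)\times\Omega).\tag{4}$$
This is the integrated form of (K1), with no reference to later times. A **Laplace solution** is a function in some $X^\sigma$ that satisfies (2) for large $\Re p$. We write $R(p)=(A+\phi(p))^{-1}$.

**Theorem 1 (all admissible kernels).** *Let $\kappa$ be admissible and $u_0\in H$.*

1. *For each $F\in X_T$ there is exactly one weak solution on $(0,T)$.*
2. *For each $F\in X^\sigma$, $\sigma>0$, there is exactly one Laplace solution. It restricts to the weak solution on every $(0,T)$, and a.e. in $\Omega$*
$$\int_0^\infty e^{-\sigma t}|u|\,dt\le R(\sigma)\Big(\widehat{|F|}(\sigma)+\hat\kappa(\sigma)|u_0|\Big).\tag{5}$$
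3. *For $F\in\mathcal J$, any solution in the sense (K1) or (K2) equals this one.*

No smoothness, singularity or lower bound is required of the kernel. For the next result set
$$m(r)=1+\operatorname{ess\,inf}_x\phi(r,x),\qquad M(r)=\operatorname{ess\,sup}_x\phi(r,x).$$

**Theorem 2 (Kian's definitions).** *Suppose also that $k(\cdot,x)$ is completely monotone for a.e. $x$ and that $\int_1^\infty r^{-1}m(r)^{-1/2}dr<\infty$. For $u_0\in H$ and $F\in\mathcal J$, both (K1) and (K2) have exactly one solution. It belongs to $L^1_{\rm loc}([0,\infty);V)$ and is given by*
$$u(t)=S_0(t)u_0+\int_0^tS_1(t-s)F(s)\,ds,\tag{6}$$
*where $S_0,S_1$ are the contour integrals (10). In the operator norm of $H$,*
$$\|S_0(t)\|\le C\sqrt{\frac{M(1/t)}{m(1/t)}},\qquad \|S_1(t)\|\le\frac{C}{t\,m(1/t)}\qquad(t>0).\tag{7}$$

This applies to every symbol $\int_{[0,1]}p^s\mu_x(ds)$, where $\mu_x$ is a measurable family of positive measures with $\mu_x([0,1])\le C$ and $\mu_x([\alpha_0,1])\ge c>0$ for some $\alpha_0>0$. It therefore contains all three theorems of [K], and it covers every measurable order $\alpha:\Omega\to[\alpha_0,1]$. For (3) and $t\le1$ it gives
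$$\|S_0(t)\|\le Ct^{-\gamma},\qquad \gamma=\tfrac12(\alpha_M-\alpha_0).\tag{8}$$
The exponent in [K] is $4\gamma$, and the resolvent bounds in [LSZ] give $2\gamma$.

**Theorem 3 (sharpness).** *Let $\phi=p^{\alpha(x)}$.*

1. *For any $0<\alpha_0<\alpha_M<1$ there is an order with these two values such that $\limsup_{t\to0}t^\gamma\|S_0(t)\|>0$. For this order there are $u_0\in\bigcap_{s<\infty}L^s(\Omega)$ and $\psi\in C_c^\infty(\Omega)$ with*
$$\limsup_{t\to0}\langle S_0(t)u_0,\psi\rangle=\infty.$$
2. *Let $d\ge3$, $A=-\Delta$ and $u_0=0$. There are a measurable $\alpha:\Omega\to(0,\frac12]$ and $F\in L^1(\mathbb R_+;H)$ for which neither (K1) nor (K2) has a solution.*

Thus (8) is optimal and the hypothesis $\alpha_0>0$ cannot be dropped. Also, the order of the time and space norms in $X^\sigma$ cannot be reversed in Theorem 1.

Part 1 shows that $u(t)$ need not tend to $u_0$ even as a distribution. The last theorem describes when the weak solution is a strong one. Write $f_Q$ for the mean of $f$ on a cube $Q$, and put
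$$\operatorname{mo}(f,Q)=\frac1{|Q|}\int_Q|f-f_Q|,\qquad [f]_U=\limsup_{\ell\to0}\ \log\frac1\ell\ \sup_{Q\subset U\text{ of side }\ell}\operatorname{mo}(f,Q).$$

**Theorem 4 (strong solutions).** *Assume (3) and put $W_r=\rho r^{\alpha}$. The following conditions are equivalent.*

* **(a)** *$S_0(t)u_0\to u_0$ in $H$ as $t\to0$, for every $u_0\in H$.*
* **(b)** *$Au\in L^2(\mathbb R_+;H)$ whenever $u_0=0$ and $F\in L^2(\mathbb R_+;H)$.*
* **(c)** *$\sup_{r>0}\|W_r(A+W_r)^{-1}\|<\infty$.*

*Call $\alpha$ **regular** if they hold. Then:*

* **(i)** *There is $\delta=\delta(d,a,c_0,c_1,\alpha_0)>0$ such that $\alpha$ is regular whenever it has an extension $\mathbb R^d\to[\alpha_0,\alpha_M]$ with $[\alpha]_{\mathbb R^d}<\delta$. It is also regular if it has such an extension that is log-Hölder with any constant, meaning $|\alpha(x)-\alpha(y)|\le C/\log(1/|x-y|)$ for $0<|x-y|\le\frac12$.*
* **(ii)** *If $a$ is uniformly continuous and $q$ is bounded, every regular order satisfies $[\alpha]_\Omega<\infty$.*

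**Corollary 5.** *Let $a$ be uniformly continuous and $q$ bounded.*

1. *Let $\bar\alpha\in(0,1)$, and let $\beta\in L^\infty$ be real with compact support in $\Omega$. Then $\bar\alpha+\varepsilon\beta$ is regular for all small $\varepsilon$ if and only if $[\beta]_\Omega<\infty$.*
2. *If $\Omega$ is connected, an order taking finitely many values is regular if and only if it is a.e. constant.*

For an individual order, (c) is the exact criterion. Parts (i) and (ii) leave open the orders with large finite $[\alpha]$ that are not log-Hölder.

## 3. Proof of Theorem 1

For a.e. $x$,
$$\phi(p)=bp+k(\infty)+\int_0^\infty(1-e^{-ps})\,(-dk(s)).$$
So $\Re\phi(p)\ge0$ for $\Re p>0$, and $\phi'$ is completely monotone on $(0,\infty)$. Admissibility makes $\phi$ holomorphic with values in $L^\infty(\Omega)$. By the Lax–Milgram lemma, $R(p):V'\to V$ is holomorphic with norm at most $1$.

Write $L^2_\sigma(Y)=e^{\sigma t}L^2(\mathbb R_+;Y)$. By the Paley–Wiener theorem, $\widehat{\mathcal GF}=R\hat F$ defines a bounded map $\mathcal G:L^2_\sigma(V')\to L^2_\sigma(V)$. It commutes with right shifts, so it is causal: if $F=0$ on $(0,T)$, then $\mathcal GF=0$ there. This construction is standard; see [P].

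**Step 1: initial data.** Put $w=R(p)\phi(p)u_0$ and $g(p)=\int_\Omega\phi(p)(u_0-w)\bar u_0$. The function $g$ is holomorphic. Since $Aw=\phi(u_0-w)$,
$$g=\|w\|_V^2+\int_\Omega\phi\,|u_0-w|^2,\qquad\text{so}\qquad \Re g\ge\|w\|_V^2.$$
For real $p$ we also have $g=\int\phi|u_0|^2-\langle R\phi u_0,\phi u_0\rangle\le\int\phi|u_0|^2$.

The nonnegative harmonic function $\Re g$ dominates its Poisson integral over the line $\Re p=\tau>0$. Evaluating at $2\tau$ gives
$$\int_{\mathbb R}\frac{\|w(\tau+i\xi)\|_V^2}{\tau^2+\xi^2}\,d\xi\le\frac\pi\tau\,g(2\tau)\le2\pi\int_\Omega\hat\kappa(2\tau)|u_0|^2 .$$
The right side is nonincreasing in $\tau$. By Paley–Wiener, $w/p$ is the transform of a function $u^0\in\bigcap_{\sigma>0}L^2_\sigma(V)$. If $F$ is bounded with bounded support, then $u=u^0+\mathcal GF$ is a Laplace solution, because $L^2_{\sigma/2}(H)\subset X^\sigma$.

**Step 2: positivity and general sources.** For real $p>0$, $R(p)$ preserves positivity, by the weak maximum principle. From $R'=-R\phi'R$ and induction, so does each $(-1)^nR^{(n)}(p)$. For variable order this observation is in [LSZ].

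Hence, if $u_0,F\ge0$ are as in Step 1, the function $\langle\hat u(p),\psi\rangle$ is completely monotone for every $0\le\psi\in H$. Bernstein's theorem gives $u\ge0$.

The solution map is therefore positive and linear, so $|u|$ is at most the solution with data $|u_0|,|F|$. This proves (5) for such $F$, and thus
$$\|u\|_{X^\sigma}\le C_\sigma(\|u_0\|+\|F\|_{X^\sigma}).$$
These sources are dense in $X^\sigma$. Passing to the limit gives a Laplace solution satisfying (5) for every $F\in X^\sigma$. It is unique, since $A+\phi(p)$ and the Laplace transform are injective.

**Step 3: it is a weak solution.** By (2), $\hat u$ is bounded and holomorphic in $V$ on $\Re p>\sigma$. Applying Paley–Wiener to $\hat u/p$ gives $1*u\in L^2_\sigma(V)$. Divide (2) by $p$, pair with a test function in $x$, and invert the transform. This gives (4). For $F\in X_T$, first extend $F$ by zero.

**Step 4: uniqueness on $(0,T)$.** Let $u$ be a weak solution with zero data, and put $Z=1*1*u\in H^1(0,T;V)$. Integrating (4) gives $\kappa*Z'+AZ=0$.

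Fix $T'<T$ and $\chi\in C_c^\infty([0,T))$ equal to $1$ on $[0,T']$. The function
$$G=\kappa*(\chi Z)'+A(\chi Z)$$
lies in $L^2_\sigma(V')$, by Young's inequality for each $x$, and it vanishes on $(0,T')$. Since $Z(0)=0$, we have $\hat G=(A+\phi)\widehat{\chi Z}$, that is, $\chi Z=\mathcal GG$. By causality, $Z=0$ on $(0,T')$. Thus $u=0$.

**Step 5: Kian's solutions.** A (K2) solution is a Laplace solution by definition. Let $u$ satisfy (K1). If $u\in L^1_{\rm loc}([0,\infty);V)$, integrating (1) gives (4).

Otherwise $Au$ is defined by transposition. For $\psi\in C_c^\infty(\Omega)$, the function $y=\langle\kappa*(u-u_0),\psi\rangle$ satisfies $y(0)=0$ and $y'=\langle F,\psi\rangle-\langle u,A\psi\rangle$. Taking transforms and using $\hat u(p)\in V$ gives (2). ∎

## 4. Proof of Theorem 2

Write $k(t,x)=\int_{[0,\infty)}e^{-st}\nu_x(ds)$. Then $\phi(p)=bp+\int\frac p{p+s}\nu_x(ds)$ extends to $\mathbb C\setminus(-\infty,0]$.

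Let $p=re^{i\omega}$ with $|\omega|<\pi$, and put $c=\cos(\omega/2)$. For $s\ge0$,
$$c(r+s)\le|p+s|\le r+s,\qquad \Re\Big(e^{-i\omega/2}\frac p{p+s}\Big)=\frac{c\,r(r+s)}{|p+s|^2}\ge\frac{c\,r}{r+s}.$$
Hence $|\phi(p)|\le\phi(r)/c$ and $\Re(e^{-i\omega/2}\phi(p))\ge c\,\phi(r)$. With $\|v\|_r^2=\|v\|_V^2+\int\phi(r)|v|^2$, it follows that
$$\Re\big(e^{-i\omega/2}\langle(A+\phi(p))v,v\rangle\big)\ge c\|v\|_r^2.$$
So $R$ is holomorphic on the cut plane. Poincaré's inequality gives $\|v\|\le Cm(r)^{-1/2}\|v\|_r$.

Fix $\theta\in(\pi/2,\pi)$. Testing each equation with its solution, we get for $|\omega|\le\theta$
$$\|R(p)f\|_r\le Cm(r)^{-1/2}\|f\|,\qquad \|R(p)\phi(p)f\|_r\le CM(r)^{1/2}\|f\|.\tag{9}$$

Let $\mathcal C$ consist of the arc $\{|p|=\varepsilon,\ |\arg p|\le\theta\}$ and the rays $\{|p|\ge\varepsilon,\ \arg p=\pm\theta\}$, oriented upwards. Define
$$S_0(t)=\frac1{2\pi i}\int_{\mathcal C}e^{tp}R(p)\frac{\phi(p)}p\,dp,\qquad S_1(t)=\frac1{2\pi i}\int_{\mathcal C}e^{tp}R(p)\,dp.\tag{10}$$
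These are continuous in $t>0$, and by Cauchy's theorem they do not depend on $\varepsilon$ or $\theta$.

Take $\varepsilon=1/t$. For $r\ge1/t$ we have $m(r)\ge m(1/t)$ and $M(r)\le rt\,M(1/t)$. So (9) gives (7), and also
$$\|S_0(t)\|_{H\to V}\le CM(1/t)^{1/2},\qquad \|S_1(t)\|_{H\to V}\le Ct^{-1}m(1/t)^{-1/2}.$$
Both right sides are bounded for $t\ge1$. Both are integrable on $(0,1)$: the first is $O(t^{-1/2})$, and the second is integrable by hypothesis.

For $\Re z>\varepsilon$, the theorems of Fubini and Cauchy give
$$\hat S_1(z)=\frac1{2\pi i}\int_{\mathcal C}\frac{R(p)}{z-p}\,dp=R(z).$$
Here we use (9) and the integral hypothesis, which also forces $m(r)\to\infty$. In the same way $\hat S_0(z)=R(z)\phi(z)/z$.

Thus the function (6) satisfies (2), and $e^{-\sigma t}u\in L^1(\mathbb R_+;V)$ for all $\sigma>0$. This gives (K2). By Theorem 1 it satisfies (4), which now reads $\kappa*(u-u_0)=1*(F-Au)$ with $F-Au$ locally integrable in $V'$. This gives (K1). Uniqueness is Theorem 1(3). ∎

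For (3) we record the consequence
$$R(r)W_r=r\int_0^\infty e^{-rt}S_0(t)\,dt.\tag{11}$$
By (7), $S_0$ is bounded on $[\tau,\infty)$ for each $\tau>0$.

## 5. Proof of Theorem 3

### Part 1

Fix a cube $Q\subset\Omega$ and $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$ and $\int\psi\ge|Q|/2$. For large $r$, divide $Q$ into congruent cubic cells of side at most $1/r$. Let $E\subset Q$ occupy the proportion $r^{-2\gamma}$ of each cell.

Suppose $\alpha=\alpha_M$ on $E$ and $\alpha=\alpha_0$ on $Q\setminus E$. Then $W=r^\alpha$ has mean $\overline W=(2-r^{-2\gamma})r^{\alpha_0}$ on every cell. The function $z=\psi-\overline WR(r)\psi$ solves
$$(A+W)z=A\psi+(W-\overline W)\psi.$$
Poincaré's inequality on the cells gives
$$\Big|\int(W-\overline W)\psi z\Big|\le Cr^{\alpha_M-1}\|\nabla(\psi z)\|\le C\|z\|_V.$$
Testing with $z$ gives $\int Wz^2\le C$, with $C$ independent of $r$ and of the values of $\alpha$ outside $Q$.

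Since $\int_EW=r^{\alpha_0}|Q|$, we get $|\int_EWz|\le Cr^{\alpha_0/2}$. Also $\int_EW\psi=r^{\alpha_0}(\int\psi+o(1))$. Hence, for large $r$,
$$\langle R(r)W1_E,\psi\rangle=\overline W^{-1}\int_EW(\psi-z)\ge|Q|/5.\tag{12}$$

Carry this out on disjoint cubes $Q_n$ lying in a compact subset of $\Omega$, obtaining $\psi_n,r_n,E_n$. Put $\lambda_n=n/|Q_n|$, and take $r_n\to\infty$ so large that also $\lambda_n^n\,r_n^{-2\gamma}\le1$. Let $\alpha=\alpha_M$ on $\bigcup E_n$ and $\alpha=\alpha_0$ elsewhere.

By (12), $\|R(r_n)W_{r_n}\|\ge r_n^\gamma/5$. By (11), this rules out $\|S_0(t)\|=o(t^{-\gamma})$.

The function $u_0=\sum\lambda_n1_{E_n}$ lies in every $L^s$ with $s<\infty$. Take $0\le\psi\in C_c^\infty(\Omega)$ equal to $1$ on all the $Q_n$. Positivity and (12) give $\langle R(r_n)W_{r_n}u_0,\psi\rangle\ge n/5$. By (11), $\langle S_0(t)u_0,\psi\rangle$ is unbounded above as $t\to0$.

### Part 2

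**A geometric construction.** We first find disjoint cubes $D_j\subset\Omega$ and open sets $O_j\supset D_j$ with two properties:

* $O_j\subset\bigcup_{i\ge j}D_i$ up to a null set;
* the solutions $w_j\in H_0^1(O_j)$ of $(2-\Delta)w_j=1$ satisfy
$$\sum_j\|w_j\|_{L^2(D_j)}=\infty.\tag{13}$$

Since $\Omega$ contains infinitely many disjoint cubes, it suffices to subdivide any one cube $(0,L)^d$ so that it contributes at least $1$ to this sum.

Divide it into $n^d$ cubes of side $\varepsilon=L/n$, $n\ge16$, listed layer by layer in order of increasing $x_d$. If the top face of $D_j$ has height $\zeta$, let $B=(0,L)^{d-1}\times(\zeta,L)$, and let $O_j$ be the interior of $\overline{D_j\cup B}$.

Suppose $D_j\subset[L/4,3L/4]^d$. Below, $c_L$ denotes positive constants depending only on $L$ and $d$. Comparison in $B$ gives
$$w_j\ge c_L\sin\frac{\pi(x_d-\zeta)}{L-\zeta}\prod_{i<d}\sin\frac{\pi x_i}L.$$
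Choose coordinates $y$ in which $D_j$ and the cube directly above it form the box $(0,\varepsilon)^{d-1}\times(0,2\varepsilon)$. On the top of this box, $w_j\ge c_L\varepsilon$. A second comparison, in the box, gives
$$w_j\ge c_L\varepsilon\,\frac{\sinh\mu y_d}{\sinh2\mu\varepsilon}\prod_{i<d}\sin\frac{\pi y_i}\varepsilon,\qquad \mu^2=2+\frac{(d-1)\pi^2}{\varepsilon^2}.$$
So $\|w_j\|_{L^2(D_j)}\ge c_L\varepsilon^{1+d/2}$. The total contribution is at least $c_Ln^{d/2-1}$. Since $d\ge3$, this exceeds $1$ for large $n$.

**The order.** Put $r_0=2$. Inductively choose a nonincreasing sequence $\beta_j\in(0,\frac12]$ and numbers $r_j\ge2r_{j-1}$ with
$$r_{j-1}^{\beta_j}\le2,\qquad r_j^{\beta_j}\ge4^j.$$
Let $\alpha=\beta_j$ on $D_j$ and $\alpha=\frac12$ elsewhere.

The function $v(r)=R(r)1$ is nonnegative and nonincreasing in $r$. The energy estimate gives $\int r^\alpha v(r)^2\le C$, so $\|v(r_j)\|_{L^2(D_j)}\le C2^{-j}$. On $O_j$ we have $r_{j-1}^\alpha\le2$, so $v(r_{j-1})\ge w_j$ by comparison. By (13), the numbers $d_j=\|v(r_{j-1})-v(r_j)\|$ have infinite sum.

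**The source.** Choose $j_n$ with $\sum_{j\le j_n}d_j\ge4^n$, and put
$$F(t,x)=g(t)=\sum_{n\ge1}2^{-n}r_{j_n}e^{-r_{j_n}t}.$$
Then $g\in L^1(\mathbb R_+)$, and $\hat g(r)\ge2^{-n-1}$ for $0<r\le r_{j_n}$. Hence $\sum_j\hat g(r_j)d_j=\infty$.

Suppose $u$ satisfies (K1) or (K2). By Theorem 1(3), $\hat u(r)=\hat g(r)v(r)$ for large $r$. For large $j$, therefore,
$$\hat u(r_{j-1})-\hat u(r_j)\ge\hat g(r_j)\big(v(r_{j-1})-v(r_j)\big)\ge0.$$
So $\hat u$ has infinite variation in $H$ on $[\sigma,\infty)$ for every large $\sigma$. But for large $\sigma$,
$$\int_\sigma^\infty\|\hat u'(r)\|\,dr\le\int_0^\infty e^{-\sigma t}\|u(t)\|\,dt<\infty.$$
This is a contradiction. ∎

## 6. Proof of Theorem 4

### Equivalence of (a), (b) and (c)

**(a)⇒(c).** The uniform boundedness principle and (7) give $\sup_t\|S_0(t)\|<\infty$. Now use (11) and take adjoints.

**(b)⇒(c).** By the closed graph theorem, $\|Au\|_{L^2(\mathbb R_+;H)}\le C\|F\|_{L^2(\mathbb R_+;H)}$. For $F=e^{-rt}f$, the Cauchy–Schwarz inequality gives
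$$\frac{\|AR(r)f\|}{2r}=\|\widehat{Au}(r)\|\le \frac{C\|f\|}{2r}.$$
Finally, $W_rR(r)=I-AR(r)$.

**(c)⇒(a),(b).** For any admissible kernel and $\Re z>0$, apply (5) with $\sigma=\Re z$, $u_0=0$ and $F=1_{(0,1)}(t)e^{it\Im z}f$. This gives $|R(z)f|\le R(\Re z)|f|$.

Fix $\theta\in(\pi/2,\pi)$ with $\alpha_M\theta<\pi/2$. For $|\arg p|\le\theta$, apply the last inequality to the order $\alpha/\alpha_M\le1$ at the point $z=p^{\alpha_M}$. In terms of the original order, it reads
$$|R(p)f|\le R(r')|f|,\qquad r'=(\Re p^{\alpha_M})^{1/\alpha_M}\ge c|p|.$$
Since $|\phi(p)|\le CW_{r'}$, condition (c) and its adjoint show that $\phi(p)R(p)$ and $R(p)\phi(p)$ are uniformly bounded on $H$ in this sector.

The first bound gives (b), by $AR=I-\phi R$ and Paley–Wiener. The second, inserted in (10), gives $\sup_t\|S_0(t)\|<\infty$. If $u_0\in V$ and $Au_0\in H$, then $R\phi u_0=u_0-RAu_0$, so
$$S_0(t)u_0=u_0-\int_0^tS_1(s)Au_0\,ds\to u_0.$$
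Such $u_0$ are dense in $H$, which proves (a).

### Sufficiency: part (i)

The next lemma uses a critical radius and a Fefferman–Phong inequality. These are the tools used for reverse Hölder potentials by Shen [S] and by Auscher and Ben Ali [AB]. We give a direct proof that allows measurable $a$.

**Lemma 6.** *For $K\ge1$ there are $\eta,C>0$, depending only on $d,a,K$, with the following property. Let $L>0$, and let $h\in L^\infty(\mathbb R^d)$ satisfy $h\ge-2\log L$ and $\operatorname{mo}(h,Q)\le\eta$ for all cubes of side at most $4L$. If $K^{-1}\le We^{-h}\le K$ on $\Omega$, then $\|W(A+W)^{-1}\|\le C$.*

*Proof.* Put $W=e^h$ outside $\Omega$. The constants below are uniform for small $\eta$.

Let $h_s$ be a standard mollification of $h$ at radius $s$. The derivatives of the mollifier have mean zero, so
$$s|\nabla h_s|+s|\partial_sh_s|\le C\eta\qquad(s\le2L).$$
For small $\eta$, the function $G(x,s)=2\log s+h_s(x)$ therefore has $s\partial_sG\ge1$. Also $G(x,0+)=-\infty$ and $G(x,L)\ge0$. So $G(x,\cdot)$ has a unique zero $\ell(x)\in(0,L]$, and $|\nabla\ell|\le C\eta$ by the implicit function theorem.

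Put $w=1/\ell$. Then $w(x)^2=\exp h_{\ell(x)}(x)$ is bounded, and $|\nabla w|\le C\eta w^2$. On $B_x=B(x,\ell(x))$, $w$ is comparable to $w(x)$. For small $\eta$, the John–Nirenberg inequality gives
$$\frac1{|B_x|}\int_{B_x}(W/w^2)^{\pm(2d+2)}\le C.\tag{14}$$

We claim that for real $z\in H^1_0(\Omega)$, extended by zero,
$$\int w^2z^2\le C\int\big(|\nabla z|^2+Wz^2\big),\qquad \int\frac{W^2}{w^2}z^2\le C\int\big(|\nabla z|^2+w^2z^2\big).\tag{15}$$
By the Besicovitch covering theorem, it suffices to prove both on each $B_x$. By (14), $W\ge cw^2$ on half of $B_x$, so the first inequality follows from Poincaré's inequality. The second follows from Hölder's inequality with exponent $d+1$, from (14), and from the scaled embedding $H^1(B_x)\subset L^{2+2/d}(B_x)$.

Now let $v=(A+W)^{-1}f$ with $f$ real, and put $z=wv$. Test the equation with $w^2v$ and use
$$a\nabla v\cdot\nabla(w^2v)=a\nabla z\cdot\nabla z-v^2\,a\nabla w\cdot\nabla w.$$
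This gives
$$\int\big(|\nabla z|^2+Wz^2\big)\le C\|f\|\,\|wz\|+C\eta^2\|wz\|^2.$$
For small $\eta$, the first inequality in (15) yields $\|wz\|+\|\nabla z\|\le C\|f\|$. The second then gives $\|Wv\|\le C\|f\|$. ∎

Condition (c) is automatic for bounded $r$, so let $r$ be large and put $L=r^{-\alpha_0/2}$.

If $[\alpha]_{\mathbb R^d}<\delta$, take $h=\alpha\log r$. Cubes of side $\ell\le4L$ satisfy $\log(1/\ell)\ge\frac{\alpha_0}4\log r$, so $\operatorname{mo}(h,Q)\le4\delta/\alpha_0$. Lemma 6 applies with $K=\max(c_1,1/c_0)$ if we set $\delta=\alpha_0\eta/4$.

If $\alpha$ is log-Hölder, let $h$ be the mollification of $\alpha\log r$ at radius $r^{-\alpha_0/4}$. Then $|h-\alpha\log r|$ is bounded independently of $r$, and $L\|\nabla h\|_\infty\le Cr^{-\alpha_0/4}\log r\to0$. Lemma 6 applies again. This proves (i).

### Necessity: part (ii)

Let $C_0$ be the supremum in (c). Fix $\vartheta\in(0,1)$ with $C_0\sqrt\vartheta<1$.

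**Lemma 7.** *There is an integer $N\ge2$ with the following property. If a cube $Q\subset\Omega$ has side $\ell\le1/N$ and $|Q\cap\{\alpha>\lambda\}|=\vartheta|Q|$, then*
$$\Big|Q\cap\Big\{\lambda<\alpha\le\lambda+\frac N{\log(1/\ell)}\Big\}\Big|\ge\frac{|Q|}N.$$

*Proof.* Suppose this fails for each $N=n$, with data $Q_n,\ell_n,\lambda_n$. Necessarily $\lambda_n\in[\alpha_0,\alpha_M]$. Define $r_n$ by $r_n^{\lambda_n}=\ell_n^{-2}$.

Rescale $Q_n$ to the unit cube $Y$. Let $v_n\ge0$, $P_n$ and $E_n$ be the rescaled versions of $\ell_n^{-2}R(r_n)1_{Q_n}$, $\ell_n^2W_{r_n}$ and $Q_n\cap\{\alpha>\lambda_n\}$. With $a_n,q_n$ the rescaled coefficients,
$$-\operatorname{div}(a_n\nabla v_n)+\ell_n^2q_nv_n+P_nv_n=1\quad\text{in }Y.$$
Condition (c) and the energy estimate give
$$\|P_nv_n\|_{L^2(Y)}\le C_0,\qquad\int_Y|\nabla v_n|^2\le C\int_Yv_n.$$

We have $|E_n|=\vartheta$. Off $E_n$, $P_n\le c_1$. On $E_n$, $P_n\ge c_0$, and $P_n\ge c_0e^{2n}$ except on a set of measure less than $1/n$. Hence
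$$\int_{E_n}v_n\le C(e^{-2n}+n^{-1/2})\to0.$$
By Poincaré's inequality and the energy estimate, $v_n$ is bounded in $H^1(Y)$.

Pass to a subsequence along which $v_n\to v\ge0$ weakly in $H^1$ and strongly in $L^2$, and $a_n$ converges uniformly to a constant matrix $a_*$. We may also assume that, weakly in $L^2(Y)$,
$$1_{E_n}\rightharpoonup\chi,\qquad P_nv_n1_{E_n}\rightharpoonup g_1,\qquad P_nv_n1_{Y\setminus E_n}\rightharpoonup g_2.$$
Then $\int\chi=\vartheta$, $\int\chi v=0$ and $0\le g_2\le c_1v$. By the Cauchy–Schwarz inequality, for every measurable $S\subset Y$,
$$0\le\int_Sg_1\le C_0\Big(\int_S\chi\Big)^{1/2}.$$
It follows that $|\{v=0\}|\ge\vartheta$, that $g_1=0$ a.e. on $\{v>0\}$, and that $\int_Yg_1<1$.

The limit equation is
$$\mathcal Lv:=-\operatorname{div}(a_*\nabla v)=1-g_1-g_2\in L^2(Y).$$
So $v\in H^2_{\rm loc}$, and hence $\mathcal Lv=0$ a.e. on $\{v=0\}$. On $\{v>0\}$ we have $\mathcal Lv+c_1v\ge1$.

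Thus $v$ is a nonnegative supersolution of $\mathcal L+c_1$ that vanishes on a set of positive measure. By the weak Harnack inequality, $v\equiv0$. Then $g_2=0$ and $g_1=1$, which contradicts $\int_Yg_1<1$. ∎

Fix a cube $Q\subset\Omega$ of side $\ell\le1/N$. Put $\tau=N/\log(1/\ell)$ and $\mu(\lambda)=|Q\cap\{\alpha>\lambda\}|/|Q|$. We claim that for all real $\lambda$,
$$\mu(\lambda)-\mu(\lambda+\tau)\ge5^{-d}N^{-1}\min\{\mu(\lambda),1-\mu(\lambda)\}.\tag{16}$$

Let $S=Q\cap\{\alpha>\lambda\}$ if $\mu(\lambda)\le\vartheta$, and $S=Q\cap\{\alpha\le\lambda\}$ otherwise. For a density point $x$ of $S$, consider the cubes $x+s(Q-x)\subset Q$, $0<s\le1$. The proportion of $\{\alpha>\lambda\}$ in these cubes is continuous in $s$ and equals $\mu(\lambda)$ at $s=1$. As $s\to0$, it tends to $1$ in the first case and to $0$ in the second. So it equals $\vartheta$ for one of these cubes, say $Q_x$.

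By the Vitali covering lemma, a disjoint subfamily of the $Q_x$ has total measure at least $5^{-d}|S|$. Each has side at most $\ell$. Applying Lemma 7 to each and summing proves (16).

Now integrate (16) over $\lambda\in\mathbb R$. The left side integrates to $\tau$. The integral of $\min\{\mu,1-\mu\}$ equals $|Q|^{-1}\int_Q|\alpha-\alpha_{\rm med}|$, where $\alpha_{\rm med}$ is a median of $\alpha$ on $Q$. This is at least $\frac12\operatorname{mo}(\alpha,Q)$. Hence
$$\operatorname{mo}(\alpha,Q)\le\frac{2\cdot5^dN^2}{\log(1/\ell)}.$$
This proves (ii) and completes the proof of Theorem 4. ∎

### Proof of Corollary 5

For part 1, extend $\beta$ by zero. Small cubes meeting its support lie in $\Omega$, so for $\varepsilon\ne0$
$$[\bar\alpha+\varepsilon\beta]_{\mathbb R^d}=[\bar\alpha+\varepsilon\beta]_\Omega=|\varepsilon|\,[\beta]_\Omega.$$
Apply (i) with $\alpha_0=\bar\alpha/2$, and (ii).

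For part 2, constant orders are regular by (i). Suppose $\alpha$ is not a.e. constant, and let $E$ be the set where it takes its largest essential value. Join a density point of $E$ to a density point of $\Omega\setminus E$ by a path in $\Omega$. For every small $\ell$, continuity gives a cube of side $\ell$ centred on this path in which $E$ has proportion $\frac12$. On this cube, $\operatorname{mo}(\alpha,Q)$ is at least half the gap between the two largest values of $\alpha$. So $[\alpha]_\Omega=\infty$, and by (ii) $\alpha$ is not regular. ∎

## References

* [AB] P. Auscher, B. Ben Ali, *Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schrödinger operators with nonnegative potentials*, Ann. Inst. Fourier 57 (2007).
* [K] Y. Kian, *Equivalence of definitions of solutions for some class of fractional diffusion equations*, arXiv:2111.06168.
* [KS] Y. Kian, É. Soccorsi, *Solving time-fractional diffusion equations with singular source term*, arXiv:2209.01628.
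* [KSY] Y. Kian, É. Soccorsi, M. Yamamoto, *On time-fractional diffusion equations with space-dependent variable order*, Ann. Henri Poincaré 19 (2018).
* [LSZ] Z. Li, C. Sun, X. Zheng, *Analysis and approximation for inverse potential problem of space-dependent variable-exponent sub-diffusion in heterogeneous medium*, arXiv:2610.24531.
* [ORT] E. Orsingher, C. Ricciuti, B. Toaldo, *On semi-Markov processes and their Kolmogorov's integro-differential equations*, J. Funct. Anal. 275 (2018).
* [P] R. Picard, *A structural observation for linear material laws in classical mathematical physics*, Math. Methods Appl. Sci. 32 (2009).
* [S] Z. Shen, *$L^p$ estimates for Schrödinger operators with certain potentials*, Ann. Inst. Fourier 45 (1995).
* [SY] K. Sakamoto, M. Yamamoto, *Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems*, J. Math. Anal. Appl. 382 (2011).
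* [VB] K. Van Bockstal, *Existence of a unique weak solution to a non-autonomous time-fractional diffusion equation with space-dependent variable order*, Adv. Difference Equ. (2021).
* [Z] R. Zacher, *Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces*, Funkcial. Ekvac. 52 (2009).
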